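\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\Lambda}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
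\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Growth of Selmer groups in $p$-extensions]{On the growth of Selmer and Tate--Shafarevich groups in $p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Selmer groups, Tate--Shafarevich groups, class field towers, Selmer complexes, Diophantine stability}
\subjclass[2020]{11G10; 11R34; 11R37; 20C20}

\begin{abstract}
Let $A$ be an abelian variety over a number field. We prove that in every $(\ZZ/p\ZZ)^r$-extension whose decomposition groups have bounded rank, the $p$-Selmer rank of $A$ is multiplied by at least a constant times $p^r/\sqrt{r}$. No condition is imposed on the reduction of $A$, on its Tamagawa numbers or on the number of ramified primes. We give two applications. First, an abelian variety of positive rank that gains no rank in such an extension acquires $p$-torsion in its Tate--Shafarevich group, with rank exponential in $r$. Second, in a $p$-class field tower that is not $p$-adic analytic, the $p$-Selmer rank either vanishes identically or grows as the degree to the power $1-o(1)$.
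\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
Let $A$ be an abelian variety over a number field $k$ and let $p$ be a prime. Along a $\ZZ_p$-extension of $k$, the size of the $p$-Selmer group of $A$ is governed by Iwasawa theory. Much less is known for $p$-extensions whose Galois groups need many generators, such as the layers of an infinite $p$-class field tower. The problem of Selmer growth in class field towers was taken up by Murty and Ouyang \cite{murtyouyang} for elliptic curves with complex multiplication. Lim and Murty \cite{limmurty} proved that the Selmer rank is unbounded in towers of Golod--Shafarevich type when $A$ has a rational point of order $p$. These works use torsion points to compare Selmer groups with class groups. A second source of lower bounds is parity, which Mazur and Rubin \cite{mr07,mr08} exploit when the extension is Galois over a subfield of index two in $k$ and the Selmer corank over $k$ is odd.

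There is also a substantial literature in which the extension or the abelian variety is \emph{chosen} so that local terms make the Selmer group large; see \cite{matsuno,bartel,clarksharif,cesnavicius,ouyangxie}. In the opposite direction, the theory of Diophantine stability \cite{mr18} chooses the ramified primes so as to kill Selmer classes. This raises the question of whether some choice of ramification can keep a non-zero Selmer group small in a large Galois $p$-extension. If every local term vanishes (no Tamagawa number is divisible by $p$, the reduction of $A$ has no $p$-torsion at the ramified primes, and so on), then the Selmer group is computed by a perfect complex over the group ring. This is the setting of Burns, Macias Castillo and Wuthrich \cite{bmw}. In general the complex is not perfect, and the local terms can be far larger than the degree of the extension.

In this article we prove lower bounds that are insensitive to the local terms. We show that
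\begin{itemize}
\item a non-zero Selmer group grows almost in proportion to the degree in \emph{every} elementary abelian $p$-extension with small decomposition groups (Theorem A);
\item if the Mordell--Weil rank is positive and does not grow, this forces a large Tate--Shafarevich group (Theorem B);
\item for an arbitrary abelian variety, the Selmer rank in a non-analytic class field tower either vanishes or has growth exponent exactly one (Theorem C).
\end{itemize}

\subsection*{Notation}
Let $g\geq 1$ be the dimension of $A$ and let $A^t$ be the dual abelian variety. The prime $p=2$ is allowed throughout. For a finite extension $K/k$ we put $\sigma(K):=\dim_{\FF_p}\Sel_p(A/K)$, where $\Sel_p(A/K)\subset H^1(K,A[p])$ is the $p$-Selmer group. Thus
\begin{equation}
\label{eqn:descent}
\sigma(K)=\rank A(K)+\dim_{\FF_p}A(K)[p]+\dim_{\FF_p}\Sha(A/K)[p].
\end{equation}
For $m\geq0$, let $c(m)$ be the largest coefficient of the polynomial $(1+t+\cdots+t^{p-1})^m$. The function $c$ is non-decreasing, $c(2)=p$, and $c(m)\geq p^{m-1}/(3\sqrt{m})$ for $m\geq 1$ (Lemma~\ref{lem:coefficient}). Some of our bounds take a cleaner form under the following condition on $K$:
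\begin{enumerate}
\item[\textbf{(H.tors)}] $A(K)[p]=0=A^t(K)[p]$.
\end{enumerate}

\subsection*{Statement of the results}
Our main result concerns elementary abelian extensions.

\begin{thma}[Theorem~\ref{thm:main}]
Let $K/k$ be a Galois extension with group $G\cong(\ZZ/p\ZZ)^r$, $r\geq 1$. Suppose that every decomposition group in $G$ has rank at most $s$, where $s\leq r$.
\begin{itemize}
\item[(i)] If \textup{\textbf{(H.tors)}} holds, then
$$\sigma(K)\;\geq\; c(r-s)\cdot\dim_{\FF_p}\Sel_p(A/K)^G\;\geq\; c(r-s)\cdot\sigma(k).$$
In particular, $\sigma(K)$ is either zero or at least $c(r-s)$.
\item[(ii)] In all cases $\sigma(K)\geq \sigma(k)\cdot p^r/(C\sqrt{r})$, where the constant $C$ depends only on $g$, $p$ and $s$.
\end{itemize}
\end{thma}

The decomposition groups have rank at most two whenever $K/k$ is unramified above $p$, however many other primes ramify. For $k=\QQ$ they always have rank at most two if $p$ is odd, and at most three if $p=2$.

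\begin{thmb}[Theorem~\ref{thm:sha}]
Let $K/k$ be a finite Galois extension satisfying \textup{\textbf{(H.tors)}}, and suppose that $\rank A(K)=\rank A(k)=\rho>0$. Assume that $\Gal(K/k)$ has a subgroup $H\cong(\ZZ/p\ZZ)^r$ which meets every decomposition group in a subgroup of rank at most $s$, where $s\leq r-2$. Then
$$\dim_{\FF_p}\Sha(A/K)[p]\;\geq\;\big(c(r-s)-1\big)\,\rho\;>\;0.$$
\end{thmb}

For instance, suppose that $K/k$ is at most tamely ramified above $p$, that its Galois group contains $(\ZZ/p\ZZ)^4$ and that \textbf{(H.tors)} holds. Then an abelian variety of positive rank over $k$ either gains rank over $K$ or has an element of order $p$ in $\Sha(A/K)$. Theorem~\ref{thm:sha} also contains a version without \textbf{(H.tors)}. For the existence of abelian extensions with prescribed Galois group in which the rank does not grow, see \cite{fischernordentoft}.

The bound in Theorem A is multiplicative, so it can be iterated along a tower. Let $\Phi^n(\Gamma)$ denote the $n$th term of the Frattini series of a pro-$p$ group $\Gamma$.

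\begin{thmc}[Theorem~\ref{thm:tower}]
Let $L/k$ be a Galois pro-$p$ extension which is unramified above $p$ and outside a finite set of places. Assume that $\Gamma=\Gal(L/k)$ is not $p$-adic analytic. Let $K_n$ be the fixed field of $\Phi^n(\Gamma)$ and put $d_n=[K_n:k]$. Then for every abelian variety $A/k$, either $\sigma(K_n)=0$ for all $n$, or there is a constant $B$ such that for all large $n$,
$$d_n\cdot\exp\left(-B(\log\log d_n)^2\right)\;\leq\;\sigma(K_n)\;\leq\; B\,d_n.$$
\end{thmc}

\begin{rem}
Theorem C applies to every $p$-class field tower that is infinite by the Golod--Shafarevich criterion, since the Galois group of such a tower is not $p$-adic analytic \cite{lubotzky}. The conjecture of Fontaine and Mazur \cite{fontainemazur} predicts that it applies to every infinite $p$-class field tower. Without that conjecture, we still prove that the Selmer rank is unbounded in every infinite $p$-class field tower, provided that $\sigma(k)\neq0$ and $A(k)[p]=A^t(k)[p]=0$ (Corollary~\ref{cor:everytower}).
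\end{rem}

\begin{rem}
Our method bounds the sum in \eqref{eqn:descent}. It does not say which of the Mordell--Weil group and the Tate--Shafarevich group is responsible for the growth in Theorem C. Nor does it decide whether $\sigma(K_n)/d_n$ tends to zero.
\end{rem}

\subsection*{Outline of the method and plan of the paper}
In Section~\ref{sec:complex} we realize the Selmer group as the first cohomology group of a Selmer complex in the sense of Nekov\'a\v{r} \cite{nekovar}, and check that this complex has Euler characteristic zero. It differs from a perfect complex over the group ring by modules that are induced from decomposition groups.

In Section~\ref{sec:transverse} we dispose of these modules without estimating their size. After extending scalars, we pass to a subalgebra $R$ of the group ring that is in general position with respect to all decomposition groups at once. Every local term is free over $R$, so the Selmer complex is perfect over $R$. No subgroup of $G$ could play this role, because every cyclic subgroup is a decomposition group. Subalgebras of this kind are the shifted subgroups of Dade \cite{dade} and Carlson \cite{carlson}.

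Section~\ref{sec:bounds} proves Theorem A by counting dimensions along the radical filtration of a minimal free model. The count is of Golod--Shafarevich type. Its closest relative is Lackenby's lower bound \cite{lackenby} for the growth of mod $p$ homology in covers of $3$-manifolds. Theorems B and C are deduced in Section~\ref{sec:applications}.

\subsection{Notation and Hypotheses}
\label{subsec:notation}
In Sections~\ref{sec:complex}--\ref{sec:bounds} we fix $K/k$, $G$, $r$ and $s$ as in Theorem A, and we set $m:=r-s$. The decomposition group of a place $v$ of $k$ is denoted by $D_v\subset G$.

Let $\FF$ be a finite field of characteristic $p$ whose cardinality exceeds the number of subgroups of $G$. Let $\LL=\FF[G]$ and let $J$ be its augmentation ideal. Unless indicated otherwise, $\dim$ means dimension over $\FF$. For a complex $X$ with finite-dimensional total cohomology we put $\chi(X)=\sum_i(-1)^i\dim H^i(X)$.

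Let $S$ be a finite set of places of $k$ containing the archimedean places, the places above $p$, the places of bad reduction of $A$ and the places that ramify in $K$. Let $G_S$ be the Galois group of the maximal extension of $k$ unramified outside $S$. We write $C(G_S,N)$ and $C(k_v,N)$ for complexes of continuous cochains. At archimedean places we always use ordinary cohomology and not Tate cohomology.

\section{Selmer complexes and their Euler characteristics}
\label{sec:complex}
\subsection{Cohomology with compact support}
For a finite $\FF[G_S]$-module $N$, write $e(G_S,N)$ for $\sum_{i=0}^2(-1)^i\dim H^i(G_S,N)$, and define $e(k_v,N)$ in the same way. We will use the following theorems of Poitou and Tate; see \cite[I.2.8, I.4.10, I.4.15 and I.5.1]{milne}.
\begin{enumerate}
\item[\textbf{(PT1)}] All the groups $H^i(G_S,N)$ and $H^i(k_v,N)$ are finite. The localization map
$$H^i(G_S,N)\lra\bigoplus_{v\in S}H^i(k_v,N)$$
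is bijective for $i\geq 3$. For $i=2$, its cokernel is dual to $H^0(G_S,\Hom(N,\mu_p))$.
\item[\textbf{(PT2)}] We have $e(G_S,N)=\sum_{v\mid\infty}\dim H^0(k_v,N)-[k:\QQ]\dim N$. For a finite place $v$, the number $e(k_v,N)$ equals $-[k_v:\QQ_p]\dim N$ if $v\mid p$, and is zero otherwise.
\end{enumerate}

\begin{define}
For $N$ as above, set
$$C_c(N):=\Cone\Big(C(G_S,N)\lra\bigoplus_{v\in S}C(k_v,N)\Big)[-1].$$
\end{define}

\begin{lemma}
\label{lem:compact}
The cohomology of $C_c(N)$ is finite and vanishes outside degrees $0,\dots,3$. The group $H^3(C_c(N))$ is dual to $H^0(G_S,\Hom(N,\mu_p))$, and $\chi(C_c(N))=0$.
\end{lemma}

\begin{proof}
All assertions but the last follow from \textbf{(PT1)} and the long exact sequence of the cone. The same sequence gives
$$\chi(C_c(N))=e(G_S,N)-\sum_{v\in S}e(k_v,N).$$
For archimedean $v$ the groups $H^1(k_v,N)$ and $H^2(k_v,N)$ have the same order, since a finite module has trivial Herbrand quotient. Hence $e(k_v,N)=\dim H^0(k_v,N)$ for such $v$, and \textbf{(PT2)} shows that $\chi(C_c(N))=0$.
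\end{proof}

\subsection{The Selmer complex of $A$}
Let $\MM:=A[p]\otimes_{\FF_p}\LL$. The group $G_S$ acts on both factors, and this action commutes with multiplication by $\LL$. Shapiro's lemma gives identifications
\begin{equation}
\label{eqn:shapiro}
H^i(G_S,\MM)=H^i(G_{K,S},A[p])\otimes\FF,\qquad H^i(k_v,\MM)=\bigoplus_{w\mid v}H^i(K_w,A[p])\otimes\FF,
\end{equation}
where $G_{K,S}\subset G_S$ is the subgroup fixing $K$. Under \eqref{eqn:shapiro}, multiplication by $G$ becomes the natural Galois action, up to the automorphism $\tau\mapsto\tau^{-1}$ of $G$. The restriction map $\res$ from $k$ to $K$ is induced by the embedding
\begin{equation}
\label{eqn:norm}
A[p]\otimes\FF\lra\MM,\qquad x\longmapsto x\otimes\sum_{\tau\in G}\tau,
\end{equation}
whose image is annihilated by $J$.

For $v\in S$, let $\mathcal{L}_v\subset H^1(k_v,\MM)$ be the image of $\bigoplus_{w\mid v}\big(A(K_w)/p\big)\otimes\FF$ under the (injective) Kummer map. It is a $\LL$-submodule.

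\begin{define}
Let $U_v$ be the subcomplex of $C(k_v,\MM)$ for which $U_v^0=C^0(k_v,\MM)$, $U_v^1$ is the module of cocycles whose class lies in $\mathcal{L}_v$, and $U_v^i=0$ for $i\geq2$. The \emph{Selmer complex} is the complex of $\LL$-modules
$$\SC:=\Cone\Big(C(G_S,\MM)\lra\bigoplus_{v\in S}C(k_v,\MM)/U_v\Big)[-1].$$
\end{define}

By construction there is an exact sequence of complexes
\begin{equation}
\label{eqn:triangle}
0\lra\bigoplus_{v\in S}U_v[-1]\lra C_c(\MM)\lra\SC\lra0.
\end{equation}

\begin{lemma}
\label{lem:local}
The cohomology modules of $U_v$ are finite and are induced from $D_v$. Moreover, $\sum_{v\in S}\chi(U_v)=0$.
\end{lemma}

\begin{proof}
We have
$$H^0(U_v)=\bigoplus_{w\mid v}A(K_w)[p]\otimes\FF,\qquad H^1(U_v)=\bigoplus_{w\mid v}\big(A(K_w)/p\big)\otimes\FF,$$
and there is no other cohomology. The group $G$ permutes the summands transitively with stabilizer $D_v$, so these modules are induced.

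The group $A(K_w)$ has a subgroup of finite index that is isomorphic to $\mathcal{O}_{K_w}^{\,g}$ if $w$ is finite, and to $(\RR/\ZZ)^{g[K_w:\RR]}$ if $w$ is archimedean. Hence both modules are finite, and
$$\dim_{\FF_p}A(K_w)[p]-\dim_{\FF_p}A(K_w)/p=\begin{cases}-g[K_w:\QQ_p]&\text{if }w\mid p,\\ \phantom{-}g[K_w:\RR]&\text{if }w\mid\infty,\\ \phantom{-}0&\text{otherwise.}\end{cases}$$
The sum of these numbers over the places above $S$ is $-g[K:\QQ]+g[K:\QQ]=0$.
\end{proof}

\begin{prop}
\label{prop:selmercomplex}
The cohomology of $\SC$ is finite and vanishes outside degrees $0,\dots,3$. Furthermore:
\begin{itemize}
\item[(i)] $H^0(\SC)=A(K)[p]\otimes\FF$ and $\dim H^3(\SC)=\dim_{\FF_p}A^t(K)[p]$.
\item[(ii)] $H^1(\SC)=\Sel_p(A/K)\otimes\FF$.
\item[(iii)] $\chi(\SC)=0$.
\item[(iv)] Every class in $\res(\Sel_p(A/k))\otimes\FF$ is represented by a $1$-cocycle of $\SC$ that is annihilated by $J$.
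\end{itemize}
\end{prop}

\begin{proof}
The complex $U_v[-1]$ is concentrated in degrees $1$ and $2$. So \eqref{eqn:triangle} gives $H^i(\SC)=H^i(C_c(\MM))$ for $i\geq3$, as well as $\chi(\SC)=\chi(C_c(\MM))+\sum_v\chi(U_v)$. The first assertion and (iii) now follow from Lemmas~\ref{lem:compact} and~\ref{lem:local}. The formula for $\dim H^3(\SC)$ follows from Lemma~\ref{lem:compact}, the Weil pairing and Shapiro's lemma.

The complex $C(k_v,\MM)/U_v$ is zero in degree $0$. Hence $\SC^i=C^i(G_S,\MM)$ for $i\leq1$, and the $1$-cocycles of $\SC$ are those $1$-cocycles of $G_S$ whose class lies in $\mathcal{L}_v$ at every $v\in S$. This gives the formula for $H^0(\SC)$. It also gives (ii), because at places outside $S$ the image of the Kummer map is the unramified subgroup. Finally, a class in $\res(\Sel_p(A/k))\otimes\FF$ is represented by a cocycle with values in the image of \eqref{eqn:norm}, which proves (iv).
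\end{proof}

\section{Transverse subalgebras and minimal models}
\label{sec:transverse}
\subsection{A subalgebra transverse to the decomposition groups}

\begin{prop}
\label{prop:transverse}
There is an $\FF$-subalgebra $R\subset\LL$ isomorphic to $\FF[Y_1,\dots,Y_m]/(Y_1^p,\dots,Y_m^p)$ with the following property. For every subgroup $D\subset G$ of rank at most $s$ and every $\FF[D]$-module $N$, the module $\LL\otimes_{\FF[D]}N$ is free over $R$. In particular, $\LL$ is free over $R$.
\end{prop}

\begin{proof}
Every $z\in J$ satisfies $z^p=0$, because $(\sum a_\tau\tau)^p=(\sum a_\tau)^p$ in $\LL$. Suppose that $z_1,\dots,z_r\in J$ map to a basis of $J/J^2$. Then the homomorphism
\begin{equation}
\label{eqn:coordinates}
\FF[Z_1,\dots,Z_r]/(Z_1^p,\dots,Z_r^p)\lra\LL,\qquad Z_i\longmapsto z_i,
\end{equation}
is surjective since $J$ is nilpotent. Both sides have dimension $p^r$, so it is an isomorphism.

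The map $\tau\mapsto\tau-1$ identifies $G\otimes\FF$ with $J/J^2$. We choose $y_1,\dots,y_m\in J$ one after another. At the $i$th step we require that the class of $y_i$ in $J/J^2$ lie outside
$$(D\otimes\FF)+\FF y_1+\cdots+\FF y_{i-1}$$
for every subgroup $D$ of rank at most $s$. These subspaces have dimension at most $s+m-1<r$, and there are fewer than $\#\FF$ of them. Hence they do not cover $J/J^2$, and the choice is possible. Let $R$ be the subalgebra generated by $y_1,\dots,y_m$.

Now let $D$ have rank $a\leq s$, with basis $\tau_1,\dots,\tau_a$. By construction, the elements $y_1,\dots,y_m$, $\tau_1-1,\dots,\tau_a-1$ are linearly independent modulo $J^2$. Complete them to a basis of $J/J^2$ by further elements of $J$, and let $R'$ be the subalgebra that these further elements generate. By \eqref{eqn:coordinates}, the algebra $R$ has the stated form, and multiplication induces an isomorphism $R\otimes_\FF R'\otimes_\FF\FF[D]\cong\LL$. Therefore $\LL\otimes_{\FF[D]}N\cong R\otimes_\FF(R'\otimes_\FF N)$ is free over $R$. The last assertion is the case $D=1$.
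\end{proof}

We fix such an $R$ from now on and let $\mm\subset J$ be its maximal ideal. The ring $R$ is a local artinian Gorenstein ring of dimension $p^m$ over $\FF$. Its socle $R[\mm]$ is one-dimensional, $\Hom_\FF(R,\FF)\cong R$, and an $R$-module is injective if and only if it is free. Counting monomials shows that
\begin{equation}
\label{eqn:hilbert}
\max_j\,\dim\mm^j/\mm^{j+1}=c(m).
\end{equation}

\subsection{The minimal model of the Selmer complex}

\begin{lemma}
\label{lem:perfect}
The hyper-Ext group $\bigoplus_i\Ext^i_R(\FF,\SC)$ is finite-dimensional.
\end{lemma}

\begin{proof}
By \eqref{eqn:triangle}, it is enough to prove the same statement for $C_c(\MM)$ and for each $U_v$.

The module $\MM$ is free over $R$. Every term of $C_c(\MM)$ is a finite sum of spaces of locally constant $\MM$-valued functions on profinite sets. It therefore has the form $V\otimes_\FF\MM$ for an $\FF$-vector space $V$. So $C_c(\MM)$ is a bounded below complex of injective $R$-modules, and $\Ext^i_R(\FF,C_c(\MM))$ is the $i$th cohomology group of
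$$\Hom_R(\FF,C_c(\MM))=C_c(\MM[\mm]).$$
Since $\MM[\mm]$ is a finite $\FF[G_S]$-module, Lemma~\ref{lem:compact} settles the case of $C_c(\MM)$.

By Lemma~\ref{lem:local} and Proposition~\ref{prop:transverse}, the two cohomology modules of $U_v$ are free of finite rank over $R$, hence injective. Thus $\Ext^i_R(\FF,U_v)=H^i(U_v)[\mm]$, which settles the case of $U_v$.
\end{proof}

\begin{prop}
\label{prop:model}
There is an $R$-linear quasi-isomorphism from $\SC$ to a complex
$$I:\qquad R^{n_0}\stackrel{d^0}{\lra}R^{n_1}\stackrel{d^1}{\lra}R^{n_2}\stackrel{d^2}{\lra}R^{n_3}$$
in degrees $0,\dots,3$ whose differentials have entries in $\mm$. The ranks satisfy:
\begin{itemize}
\item[(i)] $n_0-n_1+n_2-n_3=0$ and $n_0,n_3\leq2g$.
\item[(ii)] $n_1\geq\dim_{\FF_p}\res(\Sel_p(A/k))$.
\item[(iii)] If \textup{\textbf{(H.tors)}} holds, then $n_0=n_3=0$ and $n_1\geq\dim_{\FF_p}\Sel_p(A/K)^G$.
\item[(iv)] If \textup{\textbf{(H.tors)}} fails, then $n_1\geq m-4g$.
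\end{itemize}
\end{prop}

\begin{proof}
Let $\SC\to I$ be a minimal injective resolution over $R$. This is a quasi-isomorphism to a bounded below complex of injective modules in which $\ker d^i$ is an essential submodule of $I^i$ for every $i$. Each $I^i$ is free, and $d^i$ kills its socle. It follows that the rank of $I^i$ is $\dim\Ext^i_R(\FF,\SC)$ and that the differentials have entries in $\mm$. By Lemma~\ref{lem:perfect}, the complex $I$ is bounded and its terms have finite rank.

The first non-zero term of $I$ carries non-zero cohomology, as its socle consists of cocycles. So does the last one, by Nakayama's lemma. By Proposition~\ref{prop:selmercomplex}, the complex $I$ is therefore concentrated in degrees $0,\dots,3$. Write $H^i$ for $H^i(I)=H^i(\SC)$. We have
\begin{equation}
\label{eqn:ends}
n_0=\dim H^0[\mm],\qquad n_3=\dim H^3/\mm H^3.
\end{equation}
Both $H^0$ and $H^3$ have dimension at most $2g$, and $p^m(n_0-n_1+n_2-n_3)=\chi(\SC)=0$. This proves (i).

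A cocycle of $\SC$ that is annihilated by $J$ is annihilated by $\mm$, so its image in $I$ lies in the socle. By Proposition~\ref{prop:selmercomplex}(iv), the space $\res(\Sel_p(A/k))\otimes\FF$ is thus contained in the image of $I^1[\mm]\to H^1$. Since $\dim I^1[\mm]=n_1$, we obtain (ii).

If \textbf{(H.tors)} holds, then $H^0=H^3=0$, and \eqref{eqn:ends} gives $n_0=n_3=0$. In this case $H^1=\ker d^1$ has the same socle as $I^1$. Hence
$$n_1=\dim H^1[\mm]\geq\dim H^1[J]=\dim_{\FF_p}\Sel_p(A/K)^G,$$
which is (iii).

For (iv), suppose first that $H^0\neq0$. As $I^0$ is injective, $\Ext^1_R(\FF,H^0)$ is a quotient of the socle of $I^0/H^0$. The module $I^0/H^0$ embeds in $I^1$, so $\dim\Ext^1_R(\FF,H^0)\leq n_1$. Choose a submodule $\FF\subset H^0$ and consider the exact sequence
$$\Hom_R(\FF,H^0/\FF)\lra\Ext^1_R(\FF,\FF)\lra\Ext^1_R(\FF,H^0).$$
The first term has dimension at most $2g$ and the second has dimension $m$. Hence $n_1\geq m-2g$. Suppose next that $H^3\neq0$. The same argument, applied to the complex of free modules $\Hom_\FF(I,\FF)$, gives $n_2\geq m-2g$. By (i) we then have $n_1\geq n_2-n_3\geq m-4g$.
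\end{proof}

\section{Lower bounds for Selmer groups}
\label{sec:bounds}

\begin{lemma}
\label{lem:coefficient}
For $m\geq1$ we have $c(m)\geq p^{m-1}/(3\sqrt{m})$.
\end{lemma}

\begin{proof}
Let $X$ be the sum of $m$ independent random variables, each uniformly distributed on $\{0,\dots,p-1\}$. Then $c(m)/p^m=\max_j\Pr(X=j)$, and the standard deviation of $X$ is $\delta\leq p\sqrt{m/12}$. By Chebyshev's inequality, $X$ lies within $2\delta$ of its mean with probability at least $3/4$. This range contains at most $4\delta+1\leq2p\sqrt{m}$ integers. Hence $c(m)/p^m\geq3/(8p\sqrt{m})$, which implies the claim.
\end{proof}

\begin{lemma}
\label{lem:count}
With the notation of Proposition~\ref{prop:model},
$$\sigma(K)\geq n_1\,c(m)-\max(n_0,n_3)\,p^m.$$
\end{lemma}

\begin{proof}
By \eqref{eqn:hilbert} we may choose $j$ with $\dim\mm^j/\mm^{j+1}=c(m)$. Since $d^1$ has entries in $\mm$, it maps $\mm^jR^{n_1}$ into $\mm^{j+1}R^{n_2}$. Using the relation $n_2-n_1=n_3-n_0$, we find that
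$$\dim\ker d^1\;\geq\; n_1\dim\mm^j-n_2\dim\mm^{j+1}\;=\;n_1\,c(m)-(n_3-n_0)\dim\mm^{j+1}.$$
The right side is at least $n_1c(m)-\max(n_3-n_0,0)\,p^m$. The image of $d^0$ has dimension at most $n_0p^m$, and $\sigma(K)=\dim H^1(I)$ by Proposition~\ref{prop:selmercomplex}(ii). The lemma follows.
\end{proof}

\begin{thm}
\label{thm:main}$\,$
\begin{itemize}
\item[(i)] If \textup{\textbf{(H.tors)}} holds, then $\sigma(K)\geq c(m)\dim_{\FF_p}\Sel_p(A/K)^G\geq c(m)\,\sigma(k)$. In particular, $\sigma(K)=0$ or $\sigma(K)\geq c(m)$.
\item[(ii)] There is a constant $C=C(g,p,s)$ such that $\sigma(K)\geq\sigma(k)\,p^r/(C\sqrt{r})$.
\end{itemize}
\end{thm}

\begin{proof}
The kernel of $\res:H^1(k,A[p])\to H^1(K,A[p])$ is $H^1(G,A(K)[p])$. A cocycle on $G$ is determined by its values on $r$ generators, so this kernel has $\FF_p$-dimension at most $2gr$. It vanishes if $A(K)[p]=0$.

(i) The first inequality follows from Lemma~\ref{lem:count} and Proposition~\ref{prop:model}(iii), and the second from the injectivity of $\res$. The last assertion holds because a non-zero $\FF_p[G]$-module has non-zero invariants.

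(ii) If $A(K)[p]=0$, then $\sigma(k)\leq\sigma(K)$. Otherwise $\sigma(k)\leq\sigma(K)+2gr$, and $\sigma(K)\geq1$ by \eqref{eqn:descent}. In both cases
$$\sigma(k)\leq(1+2gr)\,\sigma(K).$$
This proves (ii) when $m<(24gp)^2$, because $r=m+s$ is then bounded in terms of $g$, $p$ and $s$.

Assume now that $m\geq(24gp)^2$. If \textbf{(H.tors)} holds, the claim follows from (i) and Lemma~\ref{lem:coefficient}. If it fails, then $n_1\geq m-4g\geq m/2$ by Proposition~\ref{prop:model}(iv). Lemma~\ref{lem:coefficient} gives
$$n_1\,c(m)\;\geq\;\tfrac16\sqrt{m}\,p^{m-1}\;\geq\;4g\,p^m.$$
As $n_0,n_3\leq2g$, Lemma~\ref{lem:count} now shows that $\sigma(K)\geq n_1c(m)/2$. On the other hand, we have $r\leq(s+1)m\leq2(s+1)n_1$, so Proposition~\ref{prop:model}(ii) gives
$$\sigma(k)\;\leq\; n_1+2gr\;\leq\;\big(1+4g(s+1)\big)\,n_1.$$
Combining these two bounds with Lemma~\ref{lem:coefficient}, we conclude that
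\[
\sigma(K)\;\geq\;\frac{p^{\,r-s-1}}{6\big(1+4g(s+1)\big)\sqrt{r}}\;\sigma(k).\qedhere
\]
\end{proof}

\begin{rem}
\label{rem:decomposition}
The Galois group of a tamely ramified extension of local fields is metacyclic, so its elementary abelian subgroups have rank at most two. At a place not above $p$, every Galois $p$-extension is tame. At an unramified or archimedean place the decomposition group is cyclic. Thus we may take $s=\min(r,2)$ when $K/k$ is unramified above $p$, and $s=1$ when it is unramified at all finite places.
\end{rem}

\begin{example}
Let $E/\QQ$ be an elliptic curve with $E(\QQ)[p]=0$ and let $K$ be any number field with Galois group $(\ZZ/p\ZZ)^r$ over $\QQ$, where $r\geq3$. Then $E(K)[p]=0$. The group $\QQ_p^\times/(\QQ_p^\times)^p$ has rank two for odd $p$ and rank three for $p=2$. By local class field theory and Theorem~\ref{thm:main}(i),
$$\sigma(K)\geq c(r-2)\,\sigma(\QQ)\quad\text{for odd }p,\qquad\sigma(K)\geq\binom{r-3}{\lfloor(r-3)/2\rfloor}\sigma(\QQ)\quad\text{for }p=2.$$
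\end{example}

\section{Applications}
\label{sec:applications}
\subsection{Tate--Shafarevich groups in extensions of stable rank}

\begin{thm}
\label{thm:sha}
Let $K/k$ be a finite Galois extension with $\rank A(K)=\rank A(k)=\rho>0$. Let $H\cong(\ZZ/p\ZZ)^r$, $r\geq1$, be a subgroup of $\Gal(K/k)$ which meets every decomposition group in a subgroup of rank at most $s$, where $s\leq r$.
\begin{itemize}
\item[(i)] If \textup{\textbf{(H.tors)}} holds, then $\dim_{\FF_p}\Sha(A/K)[p]\geq(c(r-s)-1)\rho$. This bound is at least $(p-1)\rho$ when $r\geq s+2$.
\item[(ii)] In all cases, with $C=C(g,p,s)$ as in Theorem~\ref{thm:main},
$$\dim_{\FF_p}\Sha(A/K)[p]\;\geq\;\Big(\frac{p^r}{C\sqrt{r}}-1\Big)\rho-2g.$$
\end{itemize}
\end{thm}

\begin{proof}
The decomposition groups of $K/K^H$ have rank at most $s$, and $\sigma(K^H)\geq\rho$ by \eqref{eqn:descent}. Theorem~\ref{thm:main}, applied to $K/K^H$, gives $\sigma(K)\geq c(r-s)\rho$ in case (i) and $\sigma(K)\geq\rho\,p^r/(C\sqrt{r})$ in case (ii). Now use \eqref{eqn:descent} over $K$. The second sentence of (i) holds since $c(r-s)\geq c(2)=p$.
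\end{proof}

\subsection{Selmer groups in class field towers}
We will use Lazard's criterion for analyticity. Let $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$ be the Zassenhaus filtration of a finitely generated pro-$p$ group $\Gamma$. It satisfies $\Gamma_i^p\subset\Gamma_{pi}$ and $[\Gamma_i,\Gamma_j]\subset\Gamma_{i+j}$. If $\Gamma_i=\Gamma_{i+1}$ for some $i$, then $\Gamma$ has finite rank and is therefore $p$-adic analytic; see \cite[Theorem 11.4]{ddms}.

\begin{thm}
\label{thm:tower}
Let $L/k$, $\Gamma$, $K_n$ and $d_n$ be as in Theorem C. If $\sigma(K_{n_0})\neq0$ for some $n_0$, then there is a constant $B$ such that for all large $n$,
$$d_n\cdot\exp\left(-B(\log\log d_n)^2\right)\leq\sigma(K_n)\leq B\,d_n.$$
\end{thm}

\begin{proof}
The group $\Gamma$ is finitely generated, since only finitely many places ramify in $L$. It is infinite, since it is not analytic. Hence $\Gal(K_{i+1}/K_i)\cong(\ZZ/p\ZZ)^{r_i}$ with $1\leq r_i<\infty$, and $d_n=p^{e_n}$ where $e_n=r_0+\cdots+r_{n-1}$.

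By induction on $n$ we have $\Phi^n(\Gamma)\subset\Gamma_{2^n}$. By Lazard's criterion, the Zassenhaus filtration is strictly decreasing. It follows that
\begin{equation}
\label{eqn:length}
e_n\geq2^n-1.
\end{equation}

By Remark~\ref{rem:decomposition}, Theorem~\ref{thm:main}(ii) applies to each extension $K_{i+1}/K_i$ with $s\leq2$. We may therefore use one constant $C\geq1$, depending only on $g$ and $p$, for all $i$. Multiplying the resulting inequalities for $n_0\leq i<n$, we obtain
$$\sigma(K_n)\;\geq\;\prod_{i=n_0}^{n-1}\frac{p^{r_i}}{C\sqrt{r_i}}\;\geq\;\frac{d_n}{d_{n_0}}\,\big(C\sqrt{e_n}\big)^{-n}.$$
By \eqref{eqn:length}, we have $n\log(C\sqrt{e_n})=O\big((\log e_n)^2\big)$. Since $\log e_n=\log\log d_n+O(1)$, this proves the lower bound.

For the upper bound, let $S$ be a finite set of places of $k$ as in \S\ref{subsec:notation} that contains all the places ramified in $L$. As $\Gal(K_n/k)$ is a $p$-group, the $G_S$-module $A[p]\otimes\FF_p[\Gal(K_n/k)]$ has a filtration with $d_n$ graded pieces, each isomorphic to $A[p]$. Shapiro's lemma then gives $\sigma(K_n)\leq d_n\dim_{\FF_p}H^1(G_S,A[p])$.
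\end{proof}

\begin{cor}
\label{cor:everytower}
Let $L/k$ be any infinite unramified Galois pro-$p$ extension. Suppose that $A(k)[p]=A^t(k)[p]=0$ and that $\Sel_p(A/k)\neq0$. Then $\sigma(K)$ is unbounded as $K$ runs through the finite subextensions of $L/k$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:tower}, we may assume that $\Gamma=\Gal(L/k)$ is $p$-adic analytic, say of dimension $d\geq1$. Let $U$ be an open normal uniform subgroup of $\Gamma$. All the quotients $\Phi^j(U)/\Phi^{j+1}(U)$ are isomorphic to $(\ZZ/p\ZZ)^d$; see \cite[Chapter 4]{ddms}. The abelianization of $U$ is finite by class field theory, so the Lie algebra of $\Gamma$ is perfect. Hence $d\geq3$.

Let $F_j$ be the fixed field of $\Phi^j(U)$. It is a Galois $p$-extension of $k$, so it satisfies \textbf{(H.tors)}. In particular, restriction is injective and $\sigma(F_0)\geq\sigma(k)\geq1$. Theorem~\ref{thm:main}(i) with $s=1$ gives
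\[
\sigma(F_{j+1})\geq c(d-1)\,\sigma(F_j)\geq p\,\sigma(F_j)\qquad\text{for all }j\geq0.\qedhere
\]
\end{proof}

\begin{rem}
The vanishing alternative in Theorem C cannot be dropped from the statement. Suppose that $L/k$ is unramified at all places, that $\sigma(k)=0$, and that the geometric component groups of the N\'eron model of $A$ have order prime to $p$. Let $K/k$ be a finite Galois subextension. Then $A(K)[p]=0$, and $H^1(K_w/k_v,A(K_w))$ has no $p$-torsion for any place $w$ of $K$ by \cite[I.3.8]{milne}. Inflation and restriction give $\Sel_p(A/K)^{\Gal(K/k)}=\Sel_p(A/k)=0$, and therefore $\sigma(K)=0$.
\end{rem}

\end{document}
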